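\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\integer}{{\mathbb{Z}}}
\newcommand{\real}{{\mathbb{R}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\Fourier}{\mathbb{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cone}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[A short proof of quasi-compactness]
{A short proof of quasi-compactness\\ for contact Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

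\begin{abstract}
We give a short, self-contained proof of Tsujii's theorem that the transfer operators of a $C^r$ contact Anosov flow are quasi-compact on a scale of Hilbert spaces of distributions. We obtain his bound on the essential spectral radius for his full range of exponents. An algebraic identity reduces the theorem to two estimates in unweighted $L^2$, one proved by integration by parts and the other by Plancherel's theorem. The argument requires only $r\ge 2$ and a $C^1$ contact form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
The geodesic flow of a closed negatively curved manifold is the basic example of an Anosov flow that preserves a contact form. Its rate of mixing is hard to estimate because hyperbolicity has no effect on oscillations along the orbits. For surfaces, Chernov \cite{Chernov} obtained a stretched exponential rate and Dolgopyat \cite{Dolgopyat} an exponential one. Liverani \cite{Liverani} proved exponential mixing of the contact volume for $C^4$ contact Anosov flows in every dimension; for other equilibrium states, see the recent preprints \cite{Stoyanov,Wu}. Tsujii \cite{T1} showed, for $C^r$ flows with $r\ge3$, that the transfer operators themselves are quasi-compact, with an explicit bound on the essential spectral radius. This yields an asymptotic expansion of correlations \cite[Corollary 1.2]{T1}.

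The proof in \cite{T1} is long, and several other approaches have been developed for $C^\infty$ flows. The closest to ours is Tsujii's own simplification \cite{T2} by means of the FBI transform. It admits multiplicative cocycles and determines the essential spectral radius exactly on spaces of sufficiently high order, two points that we do not pursue. Nonnenmacher and Zworski \cite{NZ} obtained the corresponding spectral gap from a general theorem on normally hyperbolic trapping, and Faure and Tsujii \cite{FT} described the band structure of the spectrum. In dimension three, Ceki\'c and Guillarmou \cite{CG} gave a short proof of the gap for the generator by semiclassical measures, following Dyatlov \cite{Dyatlov}. All of these works assume infinite differentiability, and so do not contain the theorem of \cite{T1}. Our purpose is to prove that theorem in full by a short and elementary argument.

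Let $d\ge1$ and $r\ge2$ be integers, and let $M$ be a closed $C^r$ manifold of dimension $2d+1$. Let $F^t$ be a flow on $M$ such that $(t,x)\mapsto F^t(x)$ is $C^r$, and let $X$ be its generator. We assume that $F^t$ preserves a $C^1$ one-form $\alpha$ for which $\alpha\wedge(d\alpha)^d$ vanishes nowhere. We also assume that $F^t$ is Anosov: $X$ has no zeros, and there is a continuous invariant splitting $TM=\real X\oplus E^s\oplus E^u$ with
\begin{equation}\label{eq:anosov}
\|DF^t|_{E^s}\|+\|DF^{-t}|_{E^u}\|\le C2^{-\lambda_0t},\qquad
|\det (DF^{-t}|_{E^u})|\le C2^{-\Lambda_0t}
\end{equation}
for all $t\ge0$. Here $\lambda_0$ and $\Lambda_0$ are any positive constants for which these bounds hold. The transfer operators are $\cL^tu=u\circ F^t$, and $W^s(M)$ is the $L^2$ Sobolev space of order $s$.

\begin{theorem}\label{th:main}
Let $0<\beta<(r-1)/2$. There is a Hilbert space $B^\beta$, with continuous inclusions
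\[
W^\beta(M)\subset B^\beta\subset W^{-\beta}(M)
\]
and with $C^r(M)$ as a dense subspace, that has the following property. For every sufficiently large $t$, the operator $\cL^t$ extends boundedly to $B^\beta$, and its essential spectral radius there is at most $\max\{2^{-\Lambda_0t/2},2^{-\beta\lambda_0t}\}$.
\end{theorem}

This contains \cite[Theorem 1.1]{T1}, where $r\ge3$, the form $\alpha$ is $C^r$, and the inclusions are $W^s(M)\subset B^\beta\subset W^{-s}(M)$ for $s>\beta$.

\subsection{Plan of the proof}
In Sections \ref{sec:boxes} and \ref{sec:local} we write $\cL^t$ in flow boxes. Darboux charts are not needed. In Section \ref{sec:space} we decompose functions into wave packets and define $B^\beta$. A packet with frequency $\omega$ along the flow has transversal width about $|\omega|^{-1/2}$. Its weight depends on a variable $\zeta\in\real^{2d}$, the rescaled deviation of its frequency from $\omega\alpha$. In Section \ref{sec:aux} we lift $\cL^t$ to an operator $\cM^t$ on the coefficients of the packets and reduce the theorem to two estimates. If $\Pi$ is the projection onto a ball in the variable $\zeta$, large in terms of $t$, these give
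\[
\|\cM^t-\Pi\cM^t\Pi\|\le C2^{-\beta\lambda_0t},\qquad
\|\Pi\cM^{nt}\Pi\|_{\ess}\le C(\Pi)\,2^{-\Lambda_0nt/2}\quad(n\ge1).
\]

The main simplification is that the size of $C(\Pi)$ is irrelevant. We see this by expanding $(\cM^t)^n$ according to the first and the last occurrence of $\Pi\cM^t\Pi$ (Lemma \ref{lm:abstract}). In \cite{T1,T2}, by contrast, all parts of the operator are estimated at a single time in the weighted norm. In \cite{T1} this leads to norms depending on $t$, and to estimates on the tails of the packets that have to be uniform in $t$. In \cite{T2} it requires a sharp estimate for a linear model on the anisotropic space. Here we may take the ball as large as we like after fixing $t$, and neither is needed.

As a result the hyperbolic part, in Section \ref{sec:hyp}, uses only the trivial $L^2$ bound and one lemma on non-stationary phase. The central part, in Section \ref{sec:central}, involves no weights. At high frequency it is locally a twisted convolution, whose norm is controlled by the $L^2$ norm of its kernel. That kernel is $O(1)$ in $L^1$ and $O(2^{-\Lambda_0t})$ in $L^\infty$, which gives the factor $2^{-\Lambda_0t/2}$.

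Much of the framework is borrowed. The scale $|\omega|^{-1/2}$, the weight, the lifted operator and the distinction between hyperbolic and central parts come from \cite{T1}. Our transform is the partial FBI transform of \cite{T2} with a compactly supported window, and linearization at high frequency is also used there. Dyadic decomposition in cones, with $r-1$ integrations by parts, is the method of Baladi and Tsujii \cite{BT}. A bound on the propagator cut off near the trapped set, analogous to our second estimate, is a key step in \cite{NZ}. Expanding a propagator into words is common in scattering theory, for instance in \cite{NZ09}; the grouping in Lemma \ref{lm:abstract} is the first-entrance, last-exit decomposition familiar from Markov chains. The inequality for twisted convolutions is classical \cite[Chapter 1]{Folland}. We prove everything that we use from these sources.

\subsection*{Notation}
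We put $\langle x\rangle=(1+|x|^2)^{1/2}$. The unitary Fourier transform on $\real^{2d}$ is $\Fourier$, and $H^s$ is the Sobolev space on $\real^{2d+1}$. A norm without subscript is an $L^2$ norm or an operator norm. The distance from an operator $L$ to the compact operators is $\|L\|_{\ess}$. This seminorm is submultiplicative, and the essential spectral radius is $r_{\ess}(L)=\lim_n\|L^n\|_{\ess}^{1/n}$; see \cite{Nussbaum}. A constant denoted by $C$ depends only on the flow, on $\beta$, on the fixed charts and cutoffs, and on its subscripts. In particular, it is independent of $t$ unless $t$ is a subscript.

\section{Flow boxes for the contact flow}\label{sec:boxes}
In this section we choose the charts. By \eqref{eq:anosov}, a continuous invariant one-form vanishes on $E^s\oplus E^u$. Applying this to $\alpha$ and to the differential of the invariant function $\alpha(X)$, we find that $\alpha(X)$ is nonzero and locally constant. We normalize it to be $1$. The invariant form $d\alpha$ is nondegenerate on $\ker\alpha=E^s\oplus E^u$ and vanishes on each summand, so $\dim E^s=\dim E^u=d$.

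Fix $\varepsilon>0$ such that every closed orbit has period greater than $4\varepsilon$. Through a given point of $M$, take a $C^r$ embedded disk $\gamma$, parametrized by a neighborhood of $0$ in $\real^d\times\real^d$, such that $D\gamma(0)$ maps the two factors onto $E^s$ and $E^u$ respectively. Put
\[
\kappa(x_0,y)=F^{x_0}(\gamma(y)),\qquad x_0\in\real .
\]
If $Y$ is a small open ball about $0$, then $\kappa$ restricts to a $C^r$ diffeomorphism on a neighborhood of $[-2\varepsilon,2\varepsilon]\times\overline Y$. We write $\kappa^{-1}$ for the inverse of this restriction. Since $\alpha$ is invariant and $\alpha(X)=1$,
\[
\kappa^*\alpha=dx_0+\vartheta(y)\cdot dy
\]
for a $C^1$ map $\vartheta$. The contact condition says that
\begin{equation}\label{eq:contact}
\det (D\vartheta-D\vartheta^{\top})\neq0\quad\text{on }\overline Y .
\end{equation}
After multiplying $\vartheta$ by a cutoff equal to $1$ near $\overline Y$, we regard it as a compactly supported $C^1$ map from $\real^{2d}$ to itself.

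Let $e^s(y),e^u(y)\subset\real^{2d}$ be the subspaces obtained by writing $E^s,E^u$ in the chart and forgetting the $x_0$ component. By invariance they do not depend on $x_0$. Define the cones
\[
\cone_+=\{(\xi^+,\xi^-)\in\real^d\times\real^d : |\xi^+|\ge|\xi^-|\},\qquad
\cone_-=\real^{2d}\setminus\cone_+ .
\]
By continuity we may shrink $Y$ so that the following holds for $y\in Y$.
\begin{itemize}
\item[(C)] The orthogonal projection of any $\xi\in\cone_+$ to $e^s(y)$, and that of any $\xi\in\cone_-$ to $e^u(y)$, has length at least $|\xi|/2$.
\end{itemize}

Choose finitely many such charts $\kappa_a$, $a\in\cA$, so that the images of the sets $(-\varepsilon,\varepsilon)\times Y_a$ cover $M$. Compactly supported functions will always be extended by zero. Take real functions $\tilde\rho_a\in C_c^\infty((-\varepsilon,\varepsilon)\times Y_a)$ such that $S=\sum_a(\tilde\rho_a\circ\kappa_a^{-1})^2$ is positive on $M$, and set $\rho_a=\tilde\rho_a/\sqrt{S\circ\kappa_a}$. Because $X=\partial_{x_0}$ in every chart, we have
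\begin{equation}\label{eq:rho}
\sum_a(\rho_a\circ\kappa_a^{-1})^2=1,\qquad
\partial_{x_0}^j\rho_a\in C^r\quad\text{for all }j\ge0 .
\end{equation}
For a function $u$ on $M$ we put $u_a=\rho_a\cdot(u\circ\kappa_a)$. For $|s|\le r-1$, the space $W^s(M)$ is the completion of $C^r(M)$ in the norm $(\sum_a\|u_a\|_{H^s}^2)^{1/2}$. As usual, other $C^r$ charts and cutoffs give an equivalent norm.

\section{Transfer operators on the flow boxes}\label{sec:local}
Fix $t\ge0$ and $a,b\in\cA$. The objects defined in this section depend on these three parameters. On the open set
\[
U=\{y\in Y_a : F^t\kappa_a(0,y)\in\kappa_b((-2\varepsilon,2\varepsilon)\times Y_b)\}
\]
define $C^r$ maps $\tau$ and $f$ by $(\tau(y),f(y))=\kappa_b^{-1}F^t\kappa_a(0,y)$. Then
\[
F^t\kappa_a(x_0,y)=\kappa_b(x_0+\tau(y),f(y)),
\]
so $f$ is a local diffeomorphism. It is injective, since $f(y)=f(y')$ implies $\kappa_a(-\tau(y),y)=\kappa_a(-\tau(y'),y')$.

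\begin{lemma}\label{lm:geom}
There is $C_0\ge1$, independent of $t$, such that the following hold for $y\in U$ and $A=Df(y)$.
\begin{itemize}
\item[(i)] $\nabla\tau(y)=\vartheta_a(y)-A^\top\vartheta_b(f(y))$.
\item[(ii)] $C_0^{-1}\le|\det A|\le C_0$.
\item[(iii)] For every $w\in\real^{2d}$, the set $\{p:|p|\le1,\ |A(p-w)|\le1\}$ has volume at most $C_02^{-\Lambda_0t}$.
\item[(iv)] Let $\xi,\eta\in\real^{2d}$ and $\delta=|\xi-A^\top\eta|$. Then
\begin{align*}
|\xi|&\le C_0(2^{-\lambda_0t}|\eta|+\delta)\quad\text{if }\xi\in\cone_+,\\
|\eta|&\le C_0(2^{-\lambda_0t}|\xi|+\delta)\quad\text{if }\eta\in\cone_-.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) is the invariance of $\alpha$, and (ii) follows from that of the volume $\alpha\wedge(d\alpha)^d$. The maps $A:e^s_a(y)\to e^s_b(f(y))$ and $A:e^u_a(y)\to e^u_b(f(y))$ represent $DF^t|_{E^s}$ and $DF^t|_{E^u}$ in the charts, so they obey \eqref{eq:anosov} with another constant. Hence each affine subspace parallel to $e^u_a(y)$ meets the set in (iii) in $d$-dimensional volume at most $C2^{-\Lambda_0t}$, and Fubini's theorem gives (iii). If $\xi\in\cone_+$, condition (C) provides a unit vector $e\in e_a^s(y)$ with
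\[
|\xi|/2\le\xi\cdot e\le|\eta|\,|Ae|+\delta .
\]
If $\eta\in\cone_-$, it provides a unit vector $e\in e^u_b(f(y))$ with
\[
|\eta|/2\le A^\top\eta\cdot A^{-1}e\le(|\xi|+\delta)\,|A^{-1}e| .
\]
This proves (iv).
\end{proof}

The projection to $\real^{2d}$ of $\{x\in\supp\rho_a:F^t\kappa_a(x)\in\kappa_b(\supp\rho_b)\}$ is a compact set $K$. It lies in $U$, because $|x_0|<\varepsilon$ on both supports. The function
\[
g(x_0,y)=\rho_a(x_0,y)\,\rho_b(x_0+\tau(y),f(y))
\]
is supported in $[-\varepsilon,\varepsilon]\times K$, and for $\varphi\in L^2(\real^{2d+1})$ we have
\begin{equation}\label{eq:localop}
\bigl(\cL^t[(\rho_b\varphi)\circ\kappa_b^{-1}]\bigr)_a(x_0,y)=g(x_0,y)\,\varphi(x_0+\tau(y),f(y)).
\end{equation}
Let $\hat\varphi(\omega,y)=(2\pi)^{-1/2}\int e^{-i\omega x_0}\varphi(x_0,y)\,dx_0$. The same transform of \eqref{eq:localop}, at the frequency $\omega'$, is $\int L_{\omega'\omega}[\hat\varphi(\omega,\cdot)]\,d\omega$, where
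\[
L_{\omega'\omega}v=g_{\omega'-\omega}\,e^{i\omega\tau}\,(v\circ f),\qquad
g_\sigma(y)=\frac1{2\pi}\int e^{-i\sigma x_0}g(x_0,y)\,dx_0 .
\]
By \eqref{eq:rho}, each $\partial_{x_0}^jg$ is $C^r$, and its supremum is bounded independently of $t$. Therefore, for every $N$,
\begin{equation}\label{eq:g}
\|g_\sigma\|_\infty\le C_N\langle\sigma\rangle^{-N},\qquad
\|g_\sigma\|_{C^r}\le C_{N,t}\langle\sigma\rangle^{-N}.
\end{equation}

\section{The Hilbert spaces $B^\beta$}\label{sec:space}
Fix a $C^\infty$ function $\chi\ge0$ supported in the unit ball of $\real^{2d}$, with $\|\chi\|=1$. For $a\in\cA$, $\omega\in\real$ and $z\in\real^{2d}$, put
\[
h=\langle\omega\rangle^{-1/2},\qquad
\chi_{a,\omega,z}(y)=\chi\Bigl(\frac{y-z}{h}\Bigr)\,e^{-i\omega\vartheta_a(z)\cdot(y-z)} .
\]
For $v\in L^2(\real^{2d})$ define
\begin{equation}\label{eq:T}
T_{a,\omega}v(z,\zeta)=(2\pi)^{-d}\int e^{-i\zeta\cdot p}\,(\chi_{a,\omega,z}\,v)(z+hp)\,dp .
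\end{equation}
By Plancherel's theorem in $\zeta$, followed by integration in $z$, the map $T_{a,\omega}$ is an isometry from $L^2(\real^{2d})$ into $L^2(\real^{4d})$. Hence
\[
T_a\varphi(\omega,z,\zeta)=T_{a,\omega}[\hat\varphi(\omega,\cdot)](z,\zeta)
\]
defines an isometry from $L^2(\real^{2d+1})$ into $L^2(\real\times\real^{4d})$. The next lemma is proved in the appendix.

\begin{lemma}\label{lm:sobolev}
For $s\ge0$, $R>0$ and $\varphi\in L^2(\real^{2d+1})$ we have
\begin{itemize}
\item[(a)] $\|\langle\zeta\rangle^sT_a\varphi\|\le C_s\|\varphi\|_{H^s}$,
\item[(b)] $\|\varphi\|_{H^{-s}}\le C_s\|\langle\zeta\rangle^{-s}T_a\varphi\|$,
\item[(c)] $\|\mathbf 1_{\{|\omega|,|\zeta|\le R\}}T_a\varphi\|\le C_{s,R}\|\varphi\|_{H^{-s}}$.
\end{itemize}
\end{lemma}

Let $\bB^0=\bigoplus_{a\in\cA}L^2(\real\times\real^{4d})$, and define $\cT:L^2(M)\to\bB^0$ by $\cT u=(T_au_a)_a$. Partition the space of the variable $\zeta$ into the sets
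\[
Z_0=\{|\zeta|<1\},\qquad Z_{\pm m}=\{\zeta\in\cone_\pm:2^{m-1}\le|\zeta|<2^m\}\quad(m\ge1).
\]
For $m\in\integer$, let $P_m$ be multiplication by $\mathbf 1_{Z_m}(\zeta)$.

\begin{definition}
Let $\bB^\beta$ be the weighted $L^2$ space on $\cA\times\real\times\real^{4d}$ with norm
\[
\|\Phi\|_\beta=\Bigl(\sum_{m\in\integer}2^{2\beta m}\|P_m\Phi\|^2\Bigr)^{1/2}.
\]
The space $B^\beta$ is the completion of $C^r(M)$ in the norm $\|\cT u\|_\beta$. We identify it with the closure of $\cT(C^r(M))$ in $\bB^\beta$.
\end{definition}

On $Z_m$ we have $C^{-1}\langle\zeta\rangle^{-\beta}\le2^{\beta m}\le C\langle\zeta\rangle^\beta$. So by (a) and (b), the identity on $C^r(M)$ extends to continuous maps $W^\beta(M)\to B^\beta\to W^{-\beta}(M)$. The first is injective because the composition is. For the second, suppose that $\cT u_n\to\Phi$ in $\bB^\beta$ and $u_n\to0$ in $W^{-\beta}(M)$. Then (c) shows that $\Phi=0$. This proves the inclusions in Theorem \ref{th:main}.

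\section{The auxiliary operator $\cM^t$}\label{sec:aux}

\subsection{Reduction to two estimates}
Put $\cS\Phi=\sum_b(\rho_bT_b^*\Phi_b)\circ\kappa_b^{-1}$. This is a bounded map from $\bB^0$ to $L^2(M)$, and $\cS\cT$ is the identity by \eqref{eq:rho}. The bounded operators $\cM^t=\cT\cL^t\cS$ on $\bB^0$ therefore satisfy
\begin{equation}\label{eq:semigroup}
\cM^t\cM^{t'}=\cM^{t+t'},\qquad \cM^t\cT=\cT\cL^t .
\end{equation}
Let $\Pi_\ell=\sum_{|m|\le\ell}P_m$, and fix $t_0$ with $2C_02^{-\lambda_0t_0}<1$. The two propositions below concern norms on the unweighted space $\bB^0$. They are proved in Sections \ref{sec:hyp} and \ref{sec:central}.

\begin{proposition}\label{pp:hyp}
For $t\ge t_0$ and $m,m'\in\integer$,
\[
\|P_{m'}\cM^tP_m\|\le C\min\{1,2^{-r(m'-m+\lambda_0t)}\}+C_t\,2^{-(r-1)\max\{|m|,|m'|\}} .
\]
\end{proposition}

\begin{proposition}\label{pp:central}
For $t\ge0$ and $\ell\ge1$, we have $\|\Pi_\ell\cM^t\Pi_\ell\|_{\ess}\le C_\ell\,2^{-\Lambda_0t/2}$.
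\end{proposition}

They are combined by means of the following lemma.

\begin{lemma}\label{lm:abstract}
Let $L$ be a bounded operator on a Hilbert space, $\Pi$ an orthogonal projection and $\theta>0$. If $\|L-\Pi L\Pi\|\le\theta$ and $\|\Pi L^n\Pi\|_{\ess}=O(\theta^n)$, then $r_{\ess}(L)\le\theta$.
\end{lemma}

\begin{proof}
Write $L=L_0+L_1$ with $L_1=\Pi L\Pi$. Group the words in $(L_0+L_1)^n$ by the positions of the first and the last letter $L_1$. This gives
\[
L^n=L_0^n+\sum_{i+j=n-1}L_0^iL_1L_0^j+\sum_{i+j+k=n-2}L_0^iL_1L^kL_1L_0^j ,
\]
with $i,j,k\ge0$. Since $L_1L^kL_1=L_1(\Pi L^k\Pi)L_1$, we get $\|L^n\|_{\ess}=O(n^2\theta^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $t\ge t_0$. On $\bB^0\cap\bB^\beta$, the norm of $\cM^t-\Pi_\ell\cM^t\Pi_\ell$ with respect to $\|\cdot\|_\beta$ is at most the norm on $\ell^2(\integer)$ of the matrix with entries
\[
2^{\beta(m'-m)}\|P_{m'}\cM^tP_m\|\quad\text{for }\max\{|m|,|m'|\}>\ell,
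\]
and zero otherwise. The first term in Proposition \ref{pp:hyp} contributes at most a convolution. For the second we add up all the entries. The norm is thus at most
\[
C\sum_{j\in\integer}2^{\beta j}\min\{1,2^{-r(j+\lambda_0t)}\}
+C_t\sum_{\mu>\ell}\mu\,2^{-(r-1-2\beta)\mu}.
\]
The first sum is at most $C2^{-\beta\lambda_0t}$, since $0<\beta<r$. The second tends to zero as $\ell\to\infty$, since $2\beta<r-1$. We fix $\ell=\ell(t)$ so large that the total is at most $C2^{-\beta\lambda_0t}$.

The weighted and unweighted norms are equivalent on the range of $\Pi_\ell$. It follows that $\cM^t$ preserves the dense subspace $\bB^0\cap\bB^\beta$ and extends boundedly to $\bB^\beta$, where still $(\cM^t)^n=\cM^{nt}$. It also follows that Proposition \ref{pp:central} holds on $\bB^\beta$ with another constant $C_\ell$. We use it at the times $nt$, keeping $\ell=\ell(t)$. Lemma \ref{lm:abstract} then gives, on $\bB^\beta$,
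\[
r_{\ess}(\cM^t)\le\max\{2^{-\Lambda_0t/2},\,C2^{-\beta\lambda_0t}\}\qquad(t\ge t_0).
\]
Since $C$ does not depend on $t$, we can remove it by letting $n\to\infty$ in $r_{\ess}(\cM^t)=r_{\ess}(\cM^{nt})^{1/n}$.

By \eqref{eq:semigroup}, the closed subspace $B^\beta$ is invariant under $\cM^t$, and the restriction to it extends $\cL^t$. Restriction does not increase essential norms, because compact operators can be composed with the orthogonal projection onto $B^\beta$. The theorem follows.
\end{proof}

\subsection{The operators $\cM_{\omega'\omega}$}
By Section \ref{sec:local}, the $(a,b)$ entry of $\cM^t$ is an integral operator in the variable $\omega$, with the operator-valued kernel
\[
\cM_{\omega'\omega}=T_{a,\omega'}L_{\omega'\omega}T_{b,\omega}^*:L^2(\real^{4d})\to L^2(\real^{4d}).
\]
For the rest of the paper we write
\[
\sigma=\omega'-\omega,\qquad q=2\langle\sigma\rangle,\qquad h=\langle\omega\rangle^{-1/2},\qquad h'=\langle\omega'\rangle^{-1/2},
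\]
so that $q^{-1}\le h'/h\le q$. Lemma \ref{lm:geom}(ii) and \eqref{eq:g} give the trivial bound
\begin{equation}\label{eq:trivial}
\|\cM_{\omega'\omega}\|\le\|L_{\omega'\omega}\|\le C\|g_\sigma\|_\infty\le C_Nq^{-N},
\end{equation}
which is uniform in $t$. We pass from kernels to operators by Young's inequality: an operator with kernel $J(\omega',\omega)$ has norm at most $\int\sup_\omega\|J(\omega+\sigma,\omega)\|\,d\sigma$.

Both propositions involve the product of the weight of $L_{\omega'\omega}$ with two windows,
\begin{align*}
G_{z'z}(y)&=g_\sigma(y)\,e^{i\omega\tau(y)}\,\chi_{a,\omega',z'}(y)\,\overline{\chi_{b,\omega,z}(f(y))}\\
&=g_\sigma(y)\,\chi\Bigl(\frac{y-z'}{h'}\Bigr)\chi\Bigl(\frac{f(y)-z}{h}\Bigr)e^{i\psi(y)},
\end{align*}
where
\begin{equation}\label{eq:psi}
\psi(y)=\omega\tau(y)+\omega\vartheta_b(z)\cdot(f(y)-z)-\omega'\vartheta_a(z')\cdot(y-z').
\end{equation}
The invariance of $\alpha$ produces a cancellation in the gradient of this phase, which plays the role of \cite[Lemma 4.1]{T1}. Indeed, Lemma \ref{lm:geom}(i) gives
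\begin{equation}\label{eq:grad}
\nabla\psi(y)=\omega\bigl(\vartheta_a(y)-\vartheta_a(z')\bigr)-\omega Df(y)^\top\bigl(\vartheta_b(f(y))-\vartheta_b(z)\bigr)-\sigma\vartheta_a(z').
\end{equation}

\section{The hyperbolic part of the operator $\cM^t$}\label{sec:hyp}
In this section we prove Proposition \ref{pp:hyp}. We start with an estimate on non-stationary phase in the manner of \cite{BT}. The standard device of separating variables by Fourier series avoids any loss depending on the dimension.

\begin{lemma}\label{lm:phase}
Let $c,R>0$, and let $\Omega,\Omega'$ be measurable subsets of the ball of radius $R$ about $0$ in $\real^{2d}$. Suppose that
\begin{equation}\label{eq:separated}
|\xi-Df(y)^\top\eta|\ge cR\quad\text{for all }y\in K,\ \eta\in\Omega,\ \xi\in\Omega'.
\end{equation}
If $G\in C^{r-1}$ is supported in $K$, and if $\Fourier v$ and $\Fourier v'$ vanish outside $\Omega$ and $\Omega'$ respectively, then
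\[
\Bigl|\int G\,(v\circ f)\,\overline{v'}\,dy\Bigr|\le C_{t,c}\,R^{-(r-1)}\|G\|_{C^{r-1}}\|v\|\,\|v'\| .
\]
\end{lemma}

\begin{proof}
Choose a $C^\infty$ map $V:\real^{2d}\to\real^{2d}$ with $V(p)=p/|p|^2$ for $|p|\ge c$. Put $G_0=G$ and
\[
G_{j+1}(y,\xi,\eta)=i\operatorname{div}_y\bigl(G_j(y,\xi,\eta)\,V(Df(y)^\top\eta-\xi)\bigr),\qquad 0\le j\le r-2 .
\]
This uses at most $r$ derivatives of $f$. For $\eta\in\Omega$ and $\xi\in\Omega'$, integration by parts gives
\[
\int G(y)\,e^{i(\eta\cdot f(y)-\xi\cdot y)}dy
=R^{-(r-1)}\int G_{r-1}\Bigl(y,\frac\xi R,\frac\eta R\Bigr)e^{i(\eta\cdot f(y)-\xi\cdot y)}dy .
\]
The function $G_{r-1}$ vanishes for $y\notin K$ and is $C^\infty$ in $(\xi,\eta)$. On bounded sets, each of its derivatives in these variables is $O(\|G\|_{C^{r-1}})$, uniformly in $y$. Multiply it by a fixed cutoff in $(\xi,\eta)$, supported in $(-\pi,\pi)^{4d}$ and equal to $1$ for $|\xi|,|\eta|\le1$, and expand in a Fourier series. For $|\xi|,|\eta|\le1$ we obtain
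\[
G_{r-1}(y,\xi,\eta)=\sum_{n,n'\in\integer^{2d}}G^{nn'}(y)\,e^{i(n\cdot\eta-n'\cdot\xi)},\qquad
\sum_{n,n'}\|G^{nn'}\|_\infty\le C_{t,c}\|G\|_{C^{r-1}} .
\]
By Fourier inversion for $v$ and $v'$, the integral in the lemma therefore equals
\[
R^{-(r-1)}\sum_{n,n'}\int_KG^{nn'}(y)\,v(f(y)+n/R)\,\overline{v'(y+n'/R)}\,dy .
\]
Now apply the Schwarz inequality and Lemma \ref{lm:geom}(ii) to each term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pp:hyp}]
Put $\mu=\max\{|m|,|m'|\}$. By Young's inequality, it is enough to show for all $a,b,\omega,\omega'$ that
\begin{equation}\label{eq:block}
q^2\|P_{m'}\cM_{\omega'\omega}P_m\|\le C\min\{1,2^{-r(m'-m+\lambda_0t)}\}+C_t2^{-(r-1)\mu}.
\end{equation}
Let $\Delta\ge2^{\lambda_0t}$ be a bound, depending on $t$, for $\|Df\|$ and $\|(Df)^{-1}\|$ on $K$. We may assume that
\begin{equation}\label{eq:assume}
2^{m'-m+\lambda_0t}>4C_0q\qquad\text{and}\qquad2^\mu\ge4\Delta^2q .
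\end{equation}
Indeed, if either inequality fails, then \eqref{eq:block} follows from \eqref{eq:trivial} with $N=r+2$. Set
\[
\Omega=h^{-1}Z_m,\qquad\Omega'=(h')^{-1}Z_{m'},\qquad R=\max\{2^{|m|}/h,\ 2^{|m'|}/h'\},
\]
and note that
\begin{equation}\label{eq:R}
\min\{Rh,Rh'\}\ge2^\mu/q\ge4\Delta^2 .
\end{equation}
We verify the following statement at the end of the section.

\begin{sublemma}\label{sub:cones}
These sets satisfy \eqref{eq:separated} with $c=1/(8C_0\Delta)$.
\end{sublemma}

Take $\Phi,\Phi'\in L^2(\real^{4d})$ with $\Phi=P_m\Phi$ and $\Phi'=P_{m'}\Phi'$. By \eqref{eq:T},
\[
T_{b,\omega}^*\Phi=h^{-d}\int\overline{\chi_{b,\omega,z}}\;v_z\,dz,\qquad
v_z(y)=h^{-d}\,\bigl(\Fourier^{-1}\Phi(z,\cdot)\bigr)\Bigl(\frac{y-z}h\Bigr).
\]
Here $\|v_z\|=\|\Phi(z,\cdot)\|$, and $\Fourier v_z$ vanishes outside $\Omega$. Define $v'_{z'}$ from $\Phi'$ and $h'$ in the same way. Then
\begin{equation}\label{eq:pairing}
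(\cM_{\omega'\omega}\Phi,\Phi')_{L^2}=(hh')^{-d}\iint\Bigl(\int G_{z'z}\,(v_z\circ f)\,\overline{v'_{z'}}\,dy\Bigr)dz\,dz' .
\end{equation}

On the support of $G_{z'z}$ we have
\begin{equation}\label{eq:support}
y\in K,\qquad|y-z'|\le h',\qquad|f(y)-z|\le h .
\end{equation}
Since $|\omega|\le h^{-2}$ and $h\le1$, formula \eqref{eq:grad} gives $|\nabla\psi|\le C_tq/h$ there. By \eqref{eq:psi}, the derivatives of $\psi$ of order $j$, for $2\le j\le r$, are bounded by $C_t|\omega|\le C_th^{-j}$. Hence
\[
\|G_{z'z}\|_{C^{r-1}}\le C_t\|g_\sigma\|_{C^r}(q/h)^{r-1}.
\]
By Lemma \ref{lm:phase} and \eqref{eq:R}, the modulus of the inner integral in \eqref{eq:pairing} is at most
\[
C_t\|g_\sigma\|_{C^r}\,q^{2(r-1)}\,2^{-(r-1)\mu}\,\|v_z\|\,\|v'_{z'}\| .
\]

The map $f$ is bi-Lipschitz on the compact set $K$. So by \eqref{eq:support}, if one of $z,z'$ is fixed and $G_{z'z}\ne0$, the other lies in a set of volume at most $C_t(h+h')^{2d}\le C_tq^d(hh')^d$. The Schur test, applied to \eqref{eq:pairing}, now yields
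\[
\|P_{m'}\cM_{\omega'\omega}P_m\|\le C_t\|g_\sigma\|_{C^r}\,q^{d+2(r-1)}\,2^{-(r-1)\mu}.
\]
Together with \eqref{eq:g}, this proves \eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Sublemma \ref{sub:cones}]
Suppose that $\delta=|\xi-Df(y)^\top\eta|<cR$ for some $y\in K$, $\eta\in\Omega$ and $\xi\in\Omega'$. By \eqref{eq:R}, whichever of $m,m'$ realizes the maximum defining $R$ is nonzero, so $\max\{|\xi|,|\eta|\}\ge R/2$. The definition of $\Delta$ then gives
\[
\min\{|\xi|,|\eta|\}\ge R/(4\Delta)\ge2C_0\delta .
\]
By \eqref{eq:R} again, $2^{|m|}>h|\eta|\ge\Delta$ and $2^{|m'|}>h'|\xi|\ge\Delta$. In particular both indices are nonzero. Absorbing $\delta$ in Lemma \ref{lm:geom}(iv), we get
\[
|\xi|\le2C_02^{-\lambda_0t}|\eta|\ \text{ if }m'>0,\qquad
|\eta|\le2C_02^{-\lambda_0t}|\xi|\ \text{ if }m<0 .
\]
Since $t\ge t_0$, this excludes the case $m<0<m'$. If $m$ and $m'$ have the same sign, the relevant one of these two inequalities gives $2^{m'-m}\le4C_0q\,2^{-\lambda_0t}$. If $m'<0<m$, then $2^{m'-m}<\Delta^{-2}\le2^{-\lambda_0t}$. Both conclusions contradict \eqref{eq:assume}.
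\end{proof}

\section{The central part of the operator $\cM^t$}\label{sec:central}
In this section we prove Proposition \ref{pp:central}.

\subsection{Reduction to fixed frequencies}
For fixed $\zeta$, the map $T^\zeta_{a,\omega}v=T_{a,\omega}v(\cdot,\zeta)$ is bounded on $L^2(\real^{2d})$, with norm at most $\|\chi\|_{L^1}$. The operator $\cM_{\omega'\omega}$ is an integral operator in the variable $\zeta$, with the operator-valued kernel
\[
\cN_\omega=\cN_\omega(\sigma,\zeta',\zeta)=T^{\zeta'}_{a,\omega+\sigma}\,L_{\omega+\sigma,\omega}\,(T^\zeta_{b,\omega})^*,
\qquad\|\cN_\omega\|\le C\|g_\sigma\|_\infty .
\]

\begin{lemma}\label{lm:key}
For fixed $t,a,b,\sigma,\zeta,\zeta'$ we have
\[
\limsup_{|\omega|\to\infty}\|\cN_\omega\|\le C\|g_\sigma\|_\infty\,2^{-\Lambda_0t/2},
\]
with $C$ independent of all these parameters.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pp:central}]
For each $R$, the map $\mathbf 1_{\{|\omega|\le R\}}\Pi_\ell\cT$ is compact on $L^2(M)$, by Lemma \ref{lm:sobolev}(c) with $s=1$ and Rellich's theorem. So we may discard the part of $\Pi_\ell\cM^t\Pi_\ell$ with $|\omega'|\le R$. The Young and Schwarz inequalities give
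\[
\|\Pi_\ell\cM^t\Pi_\ell\|_{\ess}\le\sum_{a,b}\int\Bigl(\iint_{|\zeta|,|\zeta'|<2^\ell}\ \sup_{|\omega+\sigma|>R}\|\cN_\omega\|^2\,d\zeta\,d\zeta'\Bigr)^{1/2}d\sigma .
\]
Let $R\to\infty$. By dominated convergence and Lemma \ref{lm:key}, the limit is at most $C_\ell2^{-\Lambda_0t/2}\sum_{a,b}\int\|g_\sigma\|_\infty d\sigma$. The last integral is bounded independently of $t$ by \eqref{eq:g}.
\end{proof}

\subsection{Twisted convolutions}
The nondegeneracy \eqref{eq:contact} is used through the following classical inequality.

\begin{lemma}\label{lm:twisted}
Let $\Theta$ be a real $2d\times2d$ matrix with $\Theta-\Theta^\top$ invertible, and let $k\in L^1\cap L^2(\real^{2d})$. Then the operator
\[
v\longmapsto\int k(w)\,e^{-i\Theta x\cdot w}\,v(x+w)\,dw
\]
has norm at most $(2\pi)^{d/2}|\det(\Theta-\Theta^\top)|^{-1/4}\|k\|$ on $L^2(\real^{2d})$.
\end{lemma}

\begin{proof}
The assertion is unchanged when the same linear change of variables is applied to $x$ and $w$. It is also unchanged when a symmetric matrix $S$ is added to $\Theta$. Indeed,
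\[
2Sx\cdot w=S(x+w)\cdot(x+w)-Sx\cdot x-Sw\cdot w,
\]
so this only multiplies the input, the output and $k$ by functions of modulus one. Choosing a symplectic basis for $\Theta-\Theta^\top$, we may thus assume that $\Theta x\cdot w=x_1\cdot w_2$, where $x=(x_1,x_2)$ and $w=(w_1,w_2)$ lie in $\real^d\times\real^d$. The determinant is then $1$.

Take the Fourier transform in $x_2$. For each value $\xi$ of the dual variable, we obtain the operator on $L^2(\real^d)$ whose kernel at $(x_1,x_1+w_1)$ is
\[
\int k(w_1,w_2)\,e^{-i(x_1-\xi)\cdot w_2}\,dw_2 .
\]
By Plancherel's theorem in $x_1$, its Hilbert--Schmidt norm is $(2\pi)^{d/2}\|k\|$.
\end{proof}

\subsection{Proof of Lemma \ref{lm:key}}
Let $\omega\to\pm\infty$ with a fixed sign. Then $h\to0$ and $h'/h\to1$, while $\omega h^2$ and $\omega'h^2$ tend to $\pm1$. Since $t$ is fixed, the rates of convergence below are allowed to depend on it. By \eqref{eq:T}, the kernel of $\cN_\omega$ is
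\[
\cN_\omega(z',z)=(2\pi hh')^{-2d}\int G_{z'z}(y)\,
e^{i\zeta\cdot(f(y)-z)/h-i\zeta'\cdot(y-z')/h'}\,dy .
\]

We first find the limit of this kernel. Fix a compact neighborhood $K'\subset U$ of $K$. By \eqref{eq:support} there is $\nu\ge2$, depending on $t$, such that for large $|\omega|$ the integrand vanishes unless
\[
z'\in K',\qquad y=z'+hp,\qquad z=f(z'+hw),\qquad|p|,|w|\le\nu .
\]
Write $A=Df(z')$. Uniformly in such $(z',p,w)$, we have
\[
g_\sigma(y)\to g_\sigma(z'),\qquad\frac{y-z'}{h'}\to p,\qquad\frac{f(y)-z}h\to A(p-w).
\]
Since $\vartheta_a$ and $\vartheta_b$ are $C^1$, formula \eqref{eq:grad} also gives the uniform limit
\[
h\nabla\psi(y)\to\pm\bigl(D\vartheta_a(z')\,p-A^\top D\vartheta_b(f(z'))\,A(p-w)\bigr).
\]
Integrating along the segment from $w$ to $p$, we see that $\psi(z'+hp)-\psi(z'+hw)$ converges uniformly to a continuous real function of $(z',p,w)$. Moreover, by \eqref{eq:psi},
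\[
\psi(z'+hw)=\omega\tau(z'+hw)-h\omega'\vartheta_a(z')\cdot w .
\]
Integration in $p$ therefore gives, uniformly for $z'\in K'$ and $|w|\le\nu$,
\begin{equation}\label{eq:limit}
\cN_\omega(z',f(z'+hw))=h^{-2d}\,e^{i\omega\tau(z'+hw)-ih\omega'\vartheta_a(z')\cdot w}\,\bigl(k(z',w)+o(1)\bigr).
\end{equation}
Here $k$ is continuous, depends on $\omega$ only through its sign, and satisfies
\[
|k(z',w)|\le\|g_\sigma\|_\infty\int\chi(p)\,\chi(A(p-w))\,dp .
\]
As a function of $w$, the last integral is at most $C2^{-\Lambda_0t}$ by Lemma \ref{lm:geom}(iii), and its $L^1$ norm is at most $C$ by Lemma \ref{lm:geom}(ii). Setting $k=0$ for $|w|>\nu$, we conclude that
\begin{equation}\label{eq:k}
\|k(z',\cdot)\|\le C\|g_\sigma\|_\infty\,2^{-\Lambda_0t/2}\qquad(z'\in K').
\end{equation}

It remains to freeze the coefficients. For $v\in L^2(\real^{2d})$, put $\tilde v=e^{i\omega\tau}|\det Df|\,(v\circ f)$ on $U$ and $\tilde v=0$ elsewhere. Then $\|\tilde v\|\le C\|v\|$. The function $\cN_\omega v$ vanishes outside $K'$, and on $K'$ we have, by \eqref{eq:limit},
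\[
\cN_\omega v(z')=\int_{|w|\le\nu}\bigl(k(z',w)\,e^{-ih\omega'\vartheta_a(z')\cdot w}+o(1)\bigr)\,\tilde v(z'+hw)\,dw .
\]
Tile $\real^{2d}$ by cubes of side $\nu h$. In each cube $Q$ that meets $K'$, choose a point $z_Q\in Q\cap K'$. For $z'=z_Q+hx\in Q\cap K'$, the expression in parentheses equals
\[
k_Q(w)\,e^{\mp iD\vartheta_a(z_Q)x\cdot w}+o(1),\qquad
k_Q(w)=k(z_Q,w)\,e^{-ih\omega'\vartheta_a(z_Q)\cdot w},
\]
uniformly in $Q$, $x$ and $w$. For such $z'$, only the values of $\tilde v$ on the concentric cube $3Q$ of side $3\nu h$ are involved.

To the main term we apply Lemma \ref{lm:twisted} in the variable $x$, with $\Theta=\pm D\vartheta_a(z_Q)$. By \eqref{eq:contact} and the compactness of $\overline{Y_a}$, the determinant there is bounded away from zero independently of $t$. To the error we apply Minkowski's inequality on $|w|\le\nu$. With \eqref{eq:k}, the result is
\[
\|\cN_\omega v\|_{L^2(Q)}\le\bigl(C\|g_\sigma\|_\infty2^{-\Lambda_0t/2}+o(1)\bigr)\,\|\tilde v\|_{L^2(3Q)} .
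\]
Almost every point lies in at most $3^{2d}$ of the cubes $3Q$. Squaring and summing over $Q$ proves Lemma \ref{lm:key}. \qed

\appendix

\section{Proof of Lemma \ref{lm:sobolev}}
For fixed $\omega$, the substitution $(z,\zeta)\mapsto(z,\tilde\zeta)$ with $\tilde\zeta=\zeta+h\omega\vartheta_a(z)$ preserves Lebesgue measure. For fixed $\tilde\zeta$, formula \eqref{eq:T} is the Fourier multiplier in $z$ with symbol $\Fourier\chi(\tilde\zeta-h\xi)$. Since $\Fourier\chi$ decreases rapidly, we get for every real $s$
\begin{equation}\label{eq:multiplier}
\|\langle\tilde\zeta\rangle^sT_{a,\omega}v\|^2
=\iint\langle\tilde\zeta\rangle^{2s}\,|\Fourier\chi(\tilde\zeta-h\xi)|^2\,|\Fourier v(\xi)|^2\,d\tilde\zeta\,d\xi
\le C_s\|\langle h\xi\rangle^s\Fourier v\|^2 .
\end{equation}
Take $v=\hat\varphi(\omega,\cdot)$ and integrate in $\omega$. Claim (a) follows, because $h\le1$ and $\langle\zeta\rangle\le C(\langle\tilde\zeta\rangle+\langle\omega\rangle)$. Claim (b) follows from (a) by duality, since $(\varphi,\varphi')_{L^2}=(T_a\varphi,T_a\varphi')_{L^2}$. For (c), use \eqref{eq:multiplier} with $-s$ in place of $s$. When $|\omega|,|\zeta|\le R$, the variable $\tilde\zeta$ is bounded and $\langle(\omega,\xi)\rangle\le C_R\langle h\xi\rangle$, which gives the claim. \qed

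\begin{thebibliography}{99}

\bibitem{BT}
V.~Baladi and M.~Tsujii, \emph{Anisotropic H\"older and Sobolev spaces for hyperbolic diffeomorphisms}, Ann. Inst. Fourier (Grenoble) \textbf{57} (2007), 127--154.

\bibitem{CG}
M.~Ceki\'c and C.~Guillarmou, \emph{First band of Ruelle resonances for contact Anosov flows in dimension $3$}, arXiv:2011.05959.

\bibitem{Chernov}
N.~I. Chernov, \emph{Markov approximations and decay of correlations for Anosov flows}, Ann. of Math. (2) \textbf{147} (1998), 269--324.

\bibitem{Dolgopyat}
D.~Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. (2) \textbf{147} (1998), 357--390.

\bibitem{Dyatlov}
S.~Dyatlov, \emph{Spectral gaps for normally hyperbolic trapping}, Ann. Inst. Fourier (Grenoble) \textbf{66} (2016), 55--82; arXiv:1403.6401.

\bibitem{FT}
F.~Faure and M.~Tsujii, \emph{Micro-local analysis of contact Anosov flows and band structure of the Ruelle spectrum}, arXiv:2102.11196.

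\bibitem{Folland}
G.~B. Folland, \emph{Harmonic analysis in phase space}, Annals of Mathematics Studies, vol. 122, Princeton University Press, 1989.

\bibitem{Liverani}
C.~Liverani, \emph{On contact Anosov flows}, Ann. of Math. (2) \textbf{159} (2004), 1275--1312.

\bibitem{NZ09}
S.~Nonnenmacher and M.~Zworski, \emph{Quantum decay rates in chaotic scattering}, Acta Math. \textbf{203} (2009), 149--233; arXiv:0706.3242.

\bibitem{NZ}
S.~Nonnenmacher and M.~Zworski, \emph{Decay of correlations for normally hyperbolic trapping}, Invent. Math. \textbf{200} (2015), 345--438; arXiv:1302.4483.

\bibitem{Nussbaum}
R.~D. Nussbaum, \emph{The radius of the essential spectrum}, Duke Math. J. \textbf{37} (1970), 473--478.

\bibitem{Stoyanov}
L.~Stoyanov, \emph{Gibbs measures for contact Anosov flows are all exponentially mixing}, arXiv:2501.02537.

\bibitem{T1}
M.~Tsujii, \emph{Quasi-compactness of transfer operators for contact Anosov flows}, Nonlinearity \textbf{23} (2010), 1495--1545; arXiv:0806.0732.

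\bibitem{T2}
M.~Tsujii, \emph{Contact Anosov flows and the Fourier--Bros--Iagolnitzer transform}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 2083--2118; arXiv:1010.0396.

\bibitem{Wu}
W.~Wu, \emph{Exponential mixing of frame flows in negative curvature}, arXiv:2612.32366.

\end{thebibliography}

\end{document}
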